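\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{hyp}[prop]{Hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{The exact cost of estimating a quadratic form\\ by two-way communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds a unit vector $x$ in a real or complex space of real dimension $n$, and Bob holds a self-adjoint matrix $S$ of norm at most one. They estimate $x^*Sx$ in any number of rounds, Alice sending at most $a$ nats and Bob at most $b$. We prove that the optimal mean squared error is asymptotic to $n/(2a(a+2b))$, provided this quantity tends to zero, $a\gg\log n$ and $a+b\ll n$. We also show that a root mean squared error $\eps$, with $n^{-1/2}\ll\eps\ll1$, costs $(1+o(1))\sqrt{n/2}\,/\eps$ nats in total. Interaction does not lower this total, but it allows Alice's share to be much smaller than $\sqrt n$.
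\end{abstract}

\section{Introduction}

\subsection{Framework and main results}

We study the classical communication needed to evaluate
$$Q(x,S):=x^*Sx,$$
when one party, Alice, knows the unit vector $x\in\KK^d$ and the other, Bob, knows the self-adjoint matrix $S$, with $\|S\|\le1$. Here $\KK$ is $\RR$ or $\CC$, and $n\in\{d,2d\}$ will denote the real dimension of $\KK^d$. In quantum terms, $Q$ is the expectation of Bob's observable in Alice's state. It can be estimated within $\eps$ by sending $O(\eps^{-2}\log n)$ qubits.

Classical messages have to be far longer. Deciding between $Q=1$ and $Q=-1$ for a reflection $S$ is the Vector in Subspace problem of Kremer \cite{Kr}. Raz \cite{Raz} solved it with $O(\sqrt n)$ bits, and Klartag and Regev \cite{KR} proved that $\Omega(n^{1/3})$ bits are needed even with interaction. The lower bound $\Omega(\sqrt n)$ was obtained by Grupel \cite{Gr} for protocols of bounded total rank, and recently by Wang \cite{Wa} for all protocols. For estimation within $\eps$, Gosset and Smolin \cite{GS} gave an efficient one-way protocol with $\sqrt n/\eps$ bits, up to logarithmic factors.

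These results give orders of magnitude for the total number of bits. For the linear analogue, the estimation of a correlation, the answer is known exactly: Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS} showed that $c$ nats yield an optimal mean squared error $(1+o(1))/(2c)$. To our knowledge, neither the exact constant nor the tradeoff between the two directions of communication was known for quadratic forms. We determine both.

\medskip

Communication is counted in nats, a bit being $\log2$ nats. A \emph{protocol} is a measurable two-party protocol with shared and private randomness and any number of rounds, at the end of which Bob outputs a number $\hat Q$. Its \emph{risk} is $\sup_{x,S}\EE(\hat Q-Q(x,S))^2$. It is an \emph{$(a,b)$-protocol} if Alice always sends at most $a$ nats and Bob at most $b$. We let $R(a,b)$ be the infimum of the risks of $(a,b)$-protocols. Limits are taken as $n\to\infty$, and $u\ll v$ means $u=o(v)$.

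\begin{hyp}\label{hyp}
The budgets $a=a_n$ and $b=b_n\ge0$ satisfy
\begin{enumerate}
\item $a\gg\log n$ and $a+b\ll n$;
\item $a(a+b)\gg n$.
\end{enumerate}
\end{hyp}

Our main result is the following.

\begin{thm}\label{main}
Let $\KK=\RR$ or $\CC$. Under Hypothesis \ref{hyp},
\begin{equation}\label{law}
R(a,b)=(1+o(1))\,\frac{n}{2a(a+2b)}.
\end{equation}
This risk is achieved with at most three messages.
\end{thm}

Since $a(a+2b)=(a+b)^2-b^2$, the first nats sent by Bob are exactly as useful as those sent by Alice, and the later ones are less useful. One may ask whether anything is gained by letting the split of the budget depend on the conversation. Nothing is.

\begin{thm}\label{total}
Let $n^{-1/2}\ll\eps\ll1$. The least worst-case total communication of a protocol with risk at most $\eps^2$ is
$$(1+o(1))\,\frac1\eps\sqrt{\frac n2}\quad\mbox{nats},$$
and a single message from Alice to Bob achieves it.
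\end{thm}

For a state of $q$ qubits the cost is thus $(1+o(1))2^{q/2}/\eps$ nats. Interaction does matter when Alice's messages are the expensive ones: for $b\gg a$, formula \eqref{law} only asks that $ab\sim n/(4\eps^2)$. The same tradeoff governs the Vector in Subspace problem with a gap, which may here be constant.

\begin{cor}\label{gap}
Assume Hypothesis \ref{hyp}.1 and let $n^{-1/2}\ll\eps\le1/20$. There are absolute constants $c_0,C_0>0$ such that, for large $n$, an $(a,b)$-protocol distinguishing $Q\ge\eps$ from $Q\le-\eps$ with error at most $1/3$ exists if $a(a+b)\ge C_0n/\eps^2$, and does not exist if $a(a+b)\le c_0n/\eps^2$.
\end{cor}

All the lower bounds come from one inequality for \emph{independent} inputs. We identify $\KK^d$ with $\RR^n$, so that $Q=x\cdot Sx$. Let $\gamma$ be the standard Gaussian measure on $\RR^n$. For $d$ even, let $\sigma$ be the law of $U\,{\rm diag}(I_{d/2},-I_{d/2})\,U^*$, where $U$ is Haar distributed on the orthogonal or unitary group.

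\begin{thm}\label{null}
Let $(X,S)$ have law $\gamma\otimes\sigma$, and let $\Pi$ be the transcript of an $(a,b)$-protocol in which Alice holds $X$ and Bob holds $S$. If $1\ll a\ll n$, then, uniformly in $b$ and in the protocol,
$$\EE\Bigl[\EE[X\cdot SX\mid\Pi]^2\Bigr]\le(8+o(1))\,\frac{a(a+2b)}n.$$
If instead the total communication is at most $c$, with $1\ll c\ll n$, the same bound holds with $c^2$ in place of $a(a+2b)$.
\end{thm}

This is proved in section \ref{snull}. We add to the left side a fourth-order Hermite term whose mean over the transcripts is zero, and bound the sum for each transcript separately. The cancellation of an even moment over the whole rectangle partition is also the basis of \cite{Wa}. To reach the exact constant we need two further steps.

First, a short stochastic localization \cite{Fo,El} splits Alice's conditional law into pieces whose cumulants of orders two, three and four are small, at a negligible cost in entropy. It plays the role of the cleaning steps of Girish, Sinha, Tal and Wu \cite{GSTW}. Second, on such a piece, with mean $m$, Bob's messages matter only through a quadratic form in the single vector $Sm$. This form is controlled by a rank-one spherical integral. The resulting log-determinant is exactly the entropy that Alice must pay to change her covariance, which is why no constant is lost.

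Section \ref{slow} deduces the lower bounds and section \ref{sup} describes the protocol. We do not determine the constant for a fixed $\eps$, nor for the original promise $Q=\pm1$, nor when $a$ or $b$ is of order $n$. We have not tried to optimize the error terms.

\subsection{Notations and preliminary facts}

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Quadratic forms are identified with symmetric operators. The notation $u\lesssim v$ means $u\le Cv$ for an absolute constant $C$, and $\mu(F)$ is the integral of $F$ against $\mu$. We set
$$\psi(z)=z-\log(1+z),\qquad z>-1.$$
This function is convex and nonnegative. It satisfies $\psi(tz)\le\psi(z)$ for $t\in[0,1]$, and $|z|\lesssim\sqrt{\psi(z)}+\psi(z)$.

\subsubsection{Quadratic forms in a random reflection}

Let $\Ha$ be the Euclidean space of self-adjoint operators on $\KK^d$, viewed as real $n\times n$ matrices, with $\langle A,B\rangle=\tr AB$.

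\begin{fact}\label{HW}
Let $F$ be a quadratic form on $\Ha$, and $\mu$ a probability measure with $d\mu/d\sigma\le e^b$, where $b\ge1$. Then
$$|\sigma(F)|\lesssim\frac{\|F\|_1}n,\qquad
|\mu(F)-\sigma(F)|\lesssim\frac{\sqrt b\,|F|+b\,\|F\|}n.$$
\end{fact}

Indeed, $\sigma$ is centered and is a Lipschitz image of the Haar measure on $SO(d)$ or $SU(d)$. By \cite{GrM}, a $1$-Lipschitz function deviates from its mean by $t$ with probability at most $2e^{-nt^2/C}$. Applied to linear functions, this gives the first bound. By Adamczak's Hanson--Wright inequality \cite{Ad}, the same concentration property implies
$$\sigma\bigl(|F-\sigma(F)|\ge t\bigr)\le2\exp\Bigl(-\frac1C\min\Bigl\{\frac{n^2t^2}{|F|^2},\frac{nt}{\|F\|}\Bigr\}\Bigr).$$
Under $\mu$ this probability is at most $e^b$ times larger, and integrating in $t$ gives the second bound.

We need a sharp constant only for forms which depend on one column of $S$. Fix a unit vector $e$. Let $e^\perp$ be the orthogonal complement of $\KK e$, of real dimension $n'\in\{n-1,n-2\}$. For $A\in\Ha$ put
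\begin{equation}\label{sv}
s=s(A)=e\cdot Ae,\qquad v=v(A)=Ae-se\in e^\perp.
\end{equation}
Under $\sigma$, the variable $(1+s)/2$ has law ${\rm Beta}(n/4,n/4)$, so that $\sigma(s^2)=2/(n+2)$. Given $s$, the vector $v$ is uniform on the sphere of radius $\sqrt{1-s^2}$ in $e^\perp$.

\begin{lem}\label{sphere}
Let $M>-I$ be a real symmetric operator on $e^\perp$, and let $\mu$ be as in Fact \ref{HW}. Then
$$n'\,(\sigma-\mu)(v\cdot Mv)\le2b+\tr\psi(M)+C\,\frac{b\,|\tr M|}n.$$
\end{lem}

\noindent\textbf{Proof of Lemma \ref{sphere}:}
We compare a rank-one spherical integral with a Gaussian integral, as Guionnet and Ma\"{\i}da do in \cite{GM}. Write a standard Gaussian vector of $e^\perp$ as $g=|g|\omega$, with $\omega$ uniform on the unit sphere and independent of $|g|$. Jensen's inequality in $|g|^2$ gives
$$\EE\,e^{-\frac{n'}2\omega\cdot M\omega}\le\EE\,e^{-\frac12g\cdot Mg}=\det(I+M)^{-1/2}.$$
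Apply this, given $s$, to $(1-s^2)M$. For $Z=(1-s^2)\tr M-n'\,v\cdot Mv$ we get $\sigma(e^{Z/2})\le e^{\tr\psi(M)/2}$, whence
$$\mu(Z)\le2\log\mu(e^{Z/2})\le2b+\tr\psi(M).$$
Since $\sigma(Z)=0$, the quantity to be bounded is $\mu(Z)+(\mu-\sigma)(s^2)\tr M$. Fact \ref{HW} controls the last term. \fin

\subsubsection{Measures with a bounded Gaussian density}

For a probability measure $\nu$ with $d\nu/d\gamma$ bounded, let $L_\nu(w)=e^{-|w|^2/2}\int e^{w\cdot x}d\nu(x)$ and define the tensors
$$h_k(\nu)=\nabla^kL_\nu(0),\qquad\kappa_k(\nu)=\nabla^k\log L_\nu(0).$$
The $h_k$ are the Hermite moments of $\nu$. They are linear in $\nu$, and vanish at $\gamma$ for $k\ge1$. The vector $\kappa_1$ is the mean, $I+\kappa_2$ is the covariance, and $\kappa_3,\kappa_4$ are the usual cumulants.

\begin{fact}\label{level}
If $d\nu/d\gamma\le e^a$, then
\begin{enumerate}
\item $|h_k(\nu)|+|\kappa_k(\nu)|\lesssim(1+a)^{k/2}$ for $1\le k\le4$;
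\item $|\kappa_1(\nu)|^2+\tr\psi(\kappa_2(\nu))\le2a$.
\end{enumerate}
\end{fact}

For the first point, H\"older's inequality and hypercontractivity \cite{Ne} give $\nu(P)\le e^{a/p}(p-1)^{k/2}\|P\|_{L^2(\gamma)}$ for $P$ in the $k$-th Wiener chaos, and one takes $p=2+a$. This bounds $h_k$. The tensor $\kappa_k$ is a combination of tensor products of $h_j$'s of total order $k$. For the second point, the relative entropy of $\nu$ with respect to $\gamma$ is at most $a$, and at least that of the Gaussian law with the same mean and covariance.

We attach to $\nu$ a linear form and a quadratic form on $\Ha$:
\begin{align}
\ell_\nu(A)&=\langle h_2(\nu),A\rangle=\int(x\cdot Ax-\tr A)\,d\nu(x),\nonumber\\
H_\nu(A)&=\langle h_4(\nu),A\otimes A\rangle=\int\bigl((x\cdot Ax-\tr A)^2-4|Ax|^2+2|A|^2\bigr)d\nu(x).\label{defH}
\end{align}

\section{Proof of Theorem \ref{null}}\label{snull}

Fix $\theta\in(0,1)$. For a law $\nu$ of Alice's input and a law $\mu$ of Bob's, set
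$$\Psi(\nu,\mu)=(1-\theta)\,\mu(\ell_\nu)^2+(\sigma-\mu)(H_\nu).$$
The theorem rests on the next lemma, in which protocols no longer appear.

\begin{lem}\label{point}
Let $d\nu/d\gamma\le e^a$ and $d\mu/d\sigma\le e^b$, with $a,b\ge1$.
\begin{enumerate}
\item We have $\Psi(\nu,\mu)\lesssim a^2b/n$.
\item As $a\to\infty$ and $a/n\to0$, uniformly in $b$, $\nu$ and $\mu$,
\begin{equation}\label{sharp}
\Psi(\nu,\mu)\le(8+o(1))\,\frac{a(a+2b)}n.
\end{equation}
\end{enumerate}
\end{lem}

We derive the theorem first and prove the lemma afterwards.

\medskip
\noindent\textbf{Proof of Theorem \ref{null}:}
Conditioning on all the coins can only increase the left side, so we may assume that the protocol is deterministic. Each transcript then corresponds to a rectangle $A_\Pi\times B_\Pi$. Given $\Pi$, the inputs are independent, with laws $\nu_\Pi=\gamma(\cdot\mid A_\Pi)$ and $\mu_\Pi=\sigma(\cdot\mid B_\Pi)$. As $\tr S=0$, we have $\EE[X\cdot SX\mid\Pi]=\mu_\Pi(\ell_{\nu_\Pi})$. Moreover $\EE[\nu_\Pi\otimes\mu_\Pi]=\gamma\otimes\sigma$ and $H_\gamma=0$, so both $\mu_\Pi(H_{\nu_\Pi})$ and $\sigma(H_{\nu_\Pi})$ have mean zero. Hence
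\begin{equation}\label{avg}
(1-\theta)\,\EE\Bigl[\EE[X\cdot SX\mid\Pi]^2\Bigr]=\EE\,\Psi(\nu_\Pi,\mu_\Pi).
\end{equation}

Let $a_\Pi=1-\log\gamma(A_\Pi)$ and $b_\Pi=1-\log\sigma(B_\Pi)$. For a fixed $S$ at most $e^a$ transcripts can occur, each with probability $\gamma(A_\Pi)$. The symmetric statement holds for a fixed $X$. So for $L\ge0$,
$$\PP(a_\Pi>a+1+L)\le e^{-L},\qquad\PP(b_\Pi>b+1+L)\le e^{-L}.$$
On the event $\{a_\Pi\le a+\sqrt a,\ b_\Pi\le b+\sqrt a\}$ we use Lemma \ref{point}.2 with these two bounds as parameters. By Lemma \ref{point}.1 and the Cauchy--Schwarz inequality, the complement contributes $O(a^2(b+1)e^{-\sqrt a/2}/n)$ to \eqref{avg}, which is negligible. Letting $\theta\to0$ proves the first assertion.

If the total communication is at most $c$, there are at most $e^c$ transcripts, so $\PP(a_\Pi+b_\Pi>c+2+L)\le e^{-L}$. On $\{a_\Pi+b_\Pi\le c+\sqrt c\}$ we use Lemma \ref{point}.2 with parameters $(a_\Pi+\sqrt c,b_\Pi)$, together with the inequality $a(a+2b)\le(a+b)^2$. The complement is treated as before. \fin

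The first point of Lemma \ref{point} follows from Facts \ref{HW} and \ref{level}.1: we have $\mu(\ell_\nu)^2\le\mu(\ell_\nu^2)$, the form $\ell_\nu^2$ has rank at most one and norm $O(a^2)$, and $|H_\nu|\lesssim a^2$. For the second point we single out a class of measures.

\begin{defn}
A probability measure $\nu$ is \emph{$a$-tame} if $d\nu/d\gamma\le e^{a+\sqrt a}$ and
$$|\kappa_2(\nu)|\le a^{0.55},\qquad|\kappa_3(\nu)|\le a^{0.8},\qquad|\kappa_4(\nu)|\le a^{1.2}.$$
\end{defn}

\begin{lem}\label{loc}
Let $d\nu/d\gamma\le e^a$ with $a$ large. There are a random time $T\in[0,100\,a^{-0.02}]$ and a random probability measure $\nu_T$ such that
\begin{enumerate}
\item $h_k(\nu)=\EE[(1-T)^{-k/2}h_k(\nu_T)]$ for $k=2,4$;
\item $d\nu_T/d\gamma\le e^{a_T}$, where $\PP(a_T>a+L)\le e^{-L}$ for all $L\ge0$;
\item $\nu_T$ is $a$-tame with probability $1-O(a^{-3})$.
\end{enumerate}
\end{lem}

\begin{lem}\label{tame}
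The bound \eqref{sharp} holds for $a$-tame measures $\nu$, with the same uniformity.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{point}.2:}
The first term of $\Psi$ is a nonnegative quadratic form in $h_2(\nu)$, and the second is linear in $h_4(\nu)$. Lemma \ref{loc}.1 and Jensen's inequality therefore give
$$\Psi(\nu,\mu)\le\EE\bigl[(1-T)^{-2}\,\Psi(\nu_T,\mu)\bigr].$$
When $\nu_T$ is tame we apply Lemma \ref{tame} and use $T=o(1)$. By Lemma \ref{point}.1, Lemma \ref{loc}.2 and the Cauchy--Schwarz inequality, the remaining event contributes $O(a^{-3/2}a^2b/n)=o(ab/n)$. \fin

\subsection{Localization: proof of Lemma \ref{loc}}

Let $f=d\nu/d\gamma$. For $0\le\tau\le1/2$ put
$$f_\tau(y)=\int f(y+\sqrt{1-\tau}\,z)\,d\gamma(z)>0.$$
Let $(Y_\tau)_{\tau\le1/2}$, with $Y_0=0$, have density $f_{1/2}(Y_{1/2})$ with respect to Wiener measure. This is the F\"ollmer process of $\nu$. It solves $dY_\tau=\nabla\log f_\tau(Y_\tau)\,d\tau+dW_\tau$ for a Brownian motion $W$. Define
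$$\frac{d\nu_\tau}{d\gamma}(z)=\frac{f(Y_\tau+\sqrt{1-\tau}\,z)}{f_\tau(Y_\tau)},\qquad
a_\tau=a-\log f_\tau(Y_\tau),\qquad u_k(\tau)=\nabla^k\log f_\tau(Y_\tau).$$
Then $d\nu_\tau/d\gamma\le e^{a_\tau}$ and $L_{\nu_\tau}(w)=f_\tau(Y_\tau+\sqrt{1-\tau}\,w)/f_\tau(Y_\tau)$, so that
\begin{equation}\label{scale}
h_k(\nu_\tau)=(1-\tau)^{k/2}\,\frac{\nabla^kf_\tau}{f_\tau}(Y_\tau),\qquad
\kappa_k(\nu_\tau)=(1-\tau)^{k/2}u_k(\tau).
\end{equation}

Under Wiener measure, $\nabla^kf_\tau(Y_\tau)$ is a bounded martingale. Under our measure, $(\nabla^kf_\tau/f_\tau)(Y_\tau)$ and $1/f_\tau(Y_\tau)$ are therefore martingales. Doob's inequality gives
\begin{equation}\label{doob}
\PP\Bigl(\sup_\tau a_\tau>a+L\Bigr)\le e^{-L}.
\end{equation}
Points 1 and 2 thus hold for every stopping time $T\le1/2$, and it remains to choose $T$.

\medskip\noindent
$\bullet$ \textbf{Energy estimates.}
By Fact \ref{level}.1, $|u_k|\lesssim(1+a_\tau)^{k/2}$. With \eqref{doob}, this shows that the stochastic integrals below are true martingales. Differentiating the equation $\partial_\tau\log f_\tau+\frac12\Delta\log f_\tau+\frac12|\nabla\log f_\tau|^2=0$ and applying It\^o's formula, we obtain
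$$du_1=u_2\,dW,\qquad du_2=u_3\,dW-u_2^2\,d\tau,\qquad du_3=u_4\,dW-D\,d\tau.$$
Here $D$ is the sum of the three contractions of $u_2$ with one index of $u_3$, so $|D|\le3|u_2||u_3|$. All time integrals below are over $[0,1/2]$.

The first equation gives $\EE\int|u_2|^2\le\EE|u_1(1/2)|^2\lesssim a$. As $|u_2|\lesssim1+a_\tau$, it follows from \eqref{doob} that $\EE\int|u_2|^3\lesssim a^2$. The second equation then gives
$$\EE\int|u_3|^2\le\EE|u_2(1/2)|^2+2\,\EE\int|u_2|^3\lesssim a^2,$$
and so $\EE\int|D|\lesssim a^{3/2}$ by the Cauchy--Schwarz inequality.

These bounds improve at times when the preceding cumulant is small. For $\rho>0$, the function $\varphi(z)=\rho\sqrt{\rho^2+|z|^2}-\rho^2$ is convex. It satisfies $0\le\varphi(z)\le\rho|z|$ and $|\nabla\varphi|\le\rho$, and its Hessian is at least $2^{-3/2}I$ on $\{|z|\le\rho\}$. It\^o's formula for $\varphi(u_2)$ and $\varphi(u_3)$ yields
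\begin{align*}
\EE\int|u_3|^2\,1_{|u_2|\le\rho}&\lesssim\rho\Bigl(\EE|u_2(1/2)|+\EE\int|u_2|^2\Bigr)\lesssim\rho\,a,\\
\EE\int|u_4|^2\,1_{|u_3|\le\rho}&\lesssim\rho\Bigl(\EE|u_3(1/2)|+\EE\int|D|\Bigr)\lesssim\rho\,a^{3/2}.
\end{align*}

\noindent
$\bullet$ \textbf{Choice of the stopping time.}
Call $\tau$ \emph{good} if $|u_2|\le a^{0.55}$, $|u_3|\le a^{0.8}$ and $|u_4|\le a^{1.2}$. Classify the other times by the first of these conditions that fails. By the estimates above, their expected Lebesgue measure is at most a constant times
$$a^{1-1.1}+a^{1.55-1.6}+a^{2.3-2.4}\lesssim a^{-0.05}.$$
The same argument applies on $[\tau_0,1/2]$, conditionally on the past at time $\tau_0$, whenever $a_{\tau_0}\le2a$. Put $\delta=a^{-0.02}$. On $\{a_{j\delta}\le2a\}$, the conditional probability that $[j\delta,(j+1)\delta]$ contains no good time is then $O(a^{-0.03})$. Iterating over $j=0,\dots,99$ and using \eqref{doob}, we find that $[0,100\delta]$ contains a good time with probability $1-O(a^{-3})$.

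Let $T$ be the minimum of $100\delta$ and the first good time. By \eqref{scale}, $\nu_T$ is $a$-tame as soon as $T$ is good and $a_T\le a+\sqrt a$. This proves point 3. \fin

\subsection{Tame measures: proof of Lemma \ref{tame}}

We drop $\nu$ from the notations and write $m=\kappa_1$. Choose a unit vector $e$ with $m=|m|e$, and define $s$ and $v$ by \eqref{sv}. Fact \ref{level}.2 reads
\begin{equation}\label{budget}
|m|^2+\tr\psi(\kappa_2)\le2\bar a,\qquad\bar a:=a+\sqrt a.
\end{equation}
We put $\lambda=4|m|^2\le8\bar a$. A quantity will be called \emph{negligible} if it is $o(a(a+b)/n)$.

Consider the quadratic form $q=H-(1-a^{-1/2})\ell^2$. Once $a^{-1/2}\le\theta$, we have $(1-\theta)\mu(\ell)^2\le(1-a^{-1/2})\mu(\ell^2)$, and therefore
\begin{equation}\label{split}
\Psi(\nu,\mu)\le\sigma(\ell^2)+(\sigma-\mu)(q).
\end{equation}
Since $\ell(A)=|m|^2s+\langle\kappa_2,A\rangle$ and $\sigma(s^2)\le2/n$, Fact \ref{HW} gives
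\begin{equation}\label{first}
n\,\sigma(\ell^2)\le\bigl(\sqrt2\,|m|^2+C|\kappa_2|\bigr)^2=2|m|^4+o(a^2).
\end{equation}
We bound the last term of \eqref{split} in three steps.

\medskip\noindent
$\bullet$ \textbf{Two expressions of $q$.}
From \eqref{defH},
\begin{align}
H(A)-\ell(A)^2&=\Var_\nu(x\cdot Ax)-4|Am|^2-2|A|^2-4\tr(\kappa_2A^2)\label{e1}\\
&=4\,Am\cdot\kappa_2Am+F_0(A),\label{e2}
\end{align}
where the expansion of the variance in cumulants gives
$$F_0(A)=4\langle\kappa_3,Am\otimes A\rangle+2\tr(\kappa_2A\kappa_2A)+\langle\kappa_4,A\otimes A\rangle.$$

In \eqref{e1} we drop the variance and write $4|Am|^2=\lambda|v|^2+4|m|^2s^2$. The extra term $a^{-1/2}\ell^2$ in $q$ absorbs the part involving $s$, because
$$\ell(A)^2\ge\tfrac12|m|^4s^2-|\kappa_2|^2|A|^2\qquad\mbox{and}\qquad4|m|^2-\tfrac12a^{-1/2}|m|^4\le8\sqrt a.$$
As $s^2\le|A|^2$, we get
\begin{equation}\label{below}
q(A)\ge-\lambda|v|^2-Ca^{0.6}|A|^2\qquad(A\in\Ha).
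\end{equation}

On the other hand, \eqref{e2} gives $q=\lambda\,v\cdot\kappa_2v+F_0+F_1$, with
$$F_1=\lambda s\,(2\,e\cdot\kappa_2v+s\,e\cdot\kappa_2e)+a^{-1/2}\ell^2.$$
The form $F_1$ has rank at most three and norm $O(a^{1.55})$, while
$$|F_0|\lesssim|m||\kappa_3|+|\kappa_2|^2+|\kappa_4|\lesssim a^{1.3}.$$
Let $F_0'$ be the spectral part of $F_0$ corresponding to the eigenvalues of modulus at most $a^{0.9}$. By Fact \ref{HW}, $|(\sigma-\mu)(F_0')|\lesssim(\sqrt b\,a^{1.3}+b\,a^{0.9})/n$, which is negligible. The other eigenvalues number $O(a^{2.6-1.8})$, and their moduli sum to $O(a^{2.6-0.9})$. We are left with
$$q':=q-F_0'=\lambda\,v\cdot\kappa_2v+F,\qquad{\rm rank}\,F\lesssim a^{0.8},\quad\|F\|_1\lesssim a^{1.7}.$$
By \eqref{below}, for large $a$ we have $q'(A)\ge-\lambda|v|^2-\rho|A|^2$ with $\rho=2a^{0.9}$.

\medskip\noindent
$\bullet$ \textbf{Reduction to a form in $v$.}
Let $\Wa$ be the orthogonal projection of the range of $F$ onto the kernel of $A\mapsto v(A)$. Its dimension $r$ is $O(a^{0.8})$. Let $w=w(A)$ be the projection of $A$ onto $\Wa$. Then $q'(A)$ depends only on $(v,w)$. The matrix $ve^*+ev^*+w$ has these same coordinates, and its squared norm is at most $4|v|^2+|w|^2$. Evaluating the lower bound for $q'$ at this matrix shows that
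$$G(v,w):=q'(v,w)+(\lambda+4\rho)|v|^2+2\rho|w|^2\ge\rho|w|^2.$$

Let $G_1(v)=\min_wG(v,w)$ be the Schur complement, a nonnegative quadratic form. The difference $G_2=G-G_1$ has rank at most $r$ and satisfies $0\le G_2\le G$. Its trace is thus at most the trace of $G$ on some subspace of dimension $r$, that is
\begin{equation}\label{trG}
\tr G_2\lesssim\lambda\sqrt r\,|\kappa_2|+\|F\|_1+ar\lesssim a^{1.95}.
\end{equation}
Set $q_1(v)=G_1(v)-(\lambda+4\rho)|v|^2$, so that $q'=q_1+G_2-2\rho|w|^2$. Then
$$(\sigma-\mu)(q')\le(\sigma-\mu)(q_1)+\sigma(G_2)+2\rho\,\mu(|w|^2).$$
By Fact \ref{HW}, the last two terms are $O(a^{1.95}/n)$ and $O(\rho(r+b)/n)$. Both are negligible.

\medskip\noindent
$\bullet$ \textbf{The spherical integral.}
Let $K$ be the compression of $\kappa_2$ to $e^\perp$. Since $\psi$ is convex and nonnegative, $\tr\psi(K)\le\tr\psi(\kappa_2)$. Taking $w=0$ in $q'=q_1+G_2-2\rho|w|^2$ and using \eqref{trG}, we see that
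$$\|q_1-\lambda K\|_1\lesssim a^{1.95},\qquad q_1\ge-(\lambda+4\rho)I.$$
Fix $\eta\in(0,1/2)$, and put $\Lambda=\lambda+\eta a$ and $M=q_1/\Lambda$. For large $a$, the spectra of $M$ and of $\lambda K/\Lambda$ lie in $[-1+\eta/10,\infty)$, where $\psi$ is Lipschitz. The $\ell^1$ distance between two ordered spectra is at most the trace norm of the difference, by Lidskii's theorem. Hence
$$\tr\psi(M)\le\tr\psi(\lambda K/\Lambda)+O_\eta(a^{0.95})\le\tr\psi(\kappa_2)+o(a).$$
In particular $\tr\psi(M)\lesssim a$, so that $|\tr M|\lesssim\sqrt{na}+a=o(n)$. Lemma \ref{sphere} now gives
$$n\,(\sigma-\mu)(q_1)\le(4|m|^2+\eta a)\bigl(2b+\tr\psi(\kappa_2)\bigr)+o(a(a+b)).$$

We insert this and \eqref{first} into \eqref{split}, and let $\eta\to0$. With $y=|m|^2\in[0,2\bar a]$, the constraint \eqref{budget} yields
$$n\,\Psi(\nu,\mu)\le2y^2+4y\,(2b+2\bar a-y)+o(a(a+b)).$$
The main term is $8\bar ay-2y^2+8by$. It increases on $[0,2\bar a]$, and equals $8\bar a(\bar a+2b)$ at $y=2\bar a$. \fin

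\section{Lower bounds in the correlated model}\label{slow}

We may assume that $d$ is even, by discarding one coordinate if necessary. For $|t|<1$, let $S$ have law $\sigma$ and, given $S$, let $X$ be a centered Gaussian vector of $\RR^n$ with covariance $I+tS$. Alice receives $x=X/|X|$. Writing $\chi_\pm$ for two independent chi-square variables with $n/2$ degrees of freedom, we have in law
$$Q-t=\frac{(1-t^2)(\chi_+-\chi_-)}{(1+t)\chi_++(1-t)\chi_-}.$$
The modulus of this ratio is at most $2|\chi_+-\chi_-|/(\chi_++\chi_-)$, so that
\begin{equation}\label{Qt}
\EE_t(Q-t)^2\le8/n.
\end{equation}

For a deterministic protocol, let $J(t)$ be the Fisher information about $t$ in its transcript $\Pi$. There are finitely many transcripts, and the probability of each is smooth in $t$ and either positive or identically zero. We put $V=2a(a+2b)/n$ for an $(a,b)$-protocol, and $V=2c^2/n$ for a protocol with total communication at most $c$.

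\begin{prop}\label{fisher}
Under the assumptions of Theorem \ref{null} on $a$ or $c$, uniformly in the protocol, in $0<t_0\le1/4$ and in $|t|\le t_0$,
$$\sqrt{J(t)}\le\frac{(1+o(1))\sqrt V+\sqrt2}{1-2t_0}.$$
\end{prop}

\noindent\textbf{Proof of Proposition \ref{fisher}:}
As in \cite{HLPS}, we return to independent inputs by treating the correlated part as common randomness. Let $\delta=2t_0$ and write $X=Y+\sqrt{1-\delta}\,\xi$. Here $Y$ has covariance $\delta I+tS$ given $S$, and $\xi$ is standard Gaussian and independent of $(Y,S)$. Changing $t$ into $t+u$ has the same effect on the law of $(X,S)$ as giving $\xi$ the covariance $I+uS/(1-\delta)$. Differentiating at $u=0$, we find
\begin{equation}\label{score}
J(t)=\frac1{4(1-\delta)^2}\,\EE\Bigl[\EE[\xi\cdot S\xi\mid\Pi]^2\Bigr].
\end{equation}

The space $P=\KK Y+\KK SY$ is almost surely a plane over $\KK$, on which $S$ has eigenvalues $\pm1$. The density of $Y$ given $S$ depends only on $|Y|$ and $Y\cdot SY$. Given $(Y,SY)$, the restriction of $S$ to $P$ is therefore known, and its restriction to $P^\perp$ has the law $\sigma$ in dimension $d-2$.

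Decompose $\xi=\xi'+\xi''$ along $P\oplus P^\perp$, and condition on $(Y,SY,\xi')$. Then $\Pi$ is the transcript of a protocol with the same budgets and with the independent inputs $\xi''$ and $S|_{P^\perp}$. By Theorem \ref{null} and Jensen's inequality,
$$\EE\bigl[\EE[\xi''\cdot S\xi''\mid\Pi]^2\bigr]\le(4+o(1))V.$$
Also $\EE(\xi'\cdot S\xi')^2=2\dim_\RR P\le8$. The triangle inequality in \eqref{score} concludes. \fin

\noindent\textbf{Proof of the lower bounds in Theorems \ref{main} and \ref{total}:}
Assume Hypothesis \ref{hyp}, or that the total communication is at most $c$ with $\sqrt n\ll c\ll n$. In both cases $1\ll V\ll n$. We let Bob append his estimate to the transcript, truncated to $[-1,1]$ and rounded within $1/n$. This costs $O(\log n)$ nats and changes $V$ by a factor $1+o(1)$.

Draw $t$ with density $t_0^{-1}\cos^2(\pi t/2t_0)$ on $[-t_0,t_0]$, where $t_0=V^{-1/4}$. This prior has Fisher information $\pi^2/t_0^2$. For each value of the coins, the van Trees inequality \cite{GL} and Proposition \ref{fisher} give
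$$\EE(\hat Q-t)^2\ge\frac1{\sup_{|t|\le t_0}J(t)+\pi^2/t_0^2}\ge\frac{1-o(1)}V.$$
By \eqref{Qt} and $V\ll n$, the risk of the original protocol is at least $(1-o(1))/V$. This is the lower bound in \eqref{law}. For $c=(1-\eta)\sqrt{n/2}\,/\eps$ with $\eta\in(0,1)$ fixed, it eventually exceeds $\eps^2$, which gives the lower bound in Theorem \ref{total}. \fin

\noindent\textbf{Proof of the lower bound in Corollary \ref{gap}:}
Let Bob append his answer to the transcript. By \eqref{Qt}, the promise holds with probability $1-o(1)$ when $t=\pm2\eps$. So for some value of the coins, the two corresponding laws of $\Pi$ are at total variation distance at least $1/3-o(1)$. By Proposition \ref{fisher} with $t_0=2\eps$, this distance is at most
$$\frac12\int_{-2\eps}^{2\eps}\sqrt{J(t)}\,dt\le\frac52\,\eps\Bigl((1+o(1))\sqrt V+\sqrt2\Bigr).$$
As $\frac52\sqrt2\,\eps<1/5$, the product $\eps^2V$ is bounded below by a positive absolute constant. \fin

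\section{An optimal protocol with three messages}\label{sup}

In this section we assume only Hypothesis \ref{hyp}.1, and we keep $V=2a(a+2b)/n$. The parties will simulate Gaussian channels by means of the following standard lemma, proved in the Appendix.

\begin{lem}\label{channel}
Let $c\ge1$ be known to both parties, and let one of them hold $z\in\RR^n$ with $|z|^2\le2c$. With one message of $c+4\sqrt{c\log n}+O(\log n)$ nats, they can obtain a common vector whose law is within $2n^{-4}$ of $N(z,I)$ in total variation.
\end{lem}

We first describe the protocol with exact Gaussian samples. Let $g,g'$ be independent standard Gaussian vectors. Put $a_1=a-C\sqrt{a\log n}$, with $C$ a large constant.

\medskip\noindent
$\bullet$ \textbf{First message.}
Alice transmits $y=x+g/\sqrt{2a_1}$, a Gaussian form of Raz's message \cite{Raz}. Bob computes $Q_1=y\cdot Sy-\tr S/(2a_1)$. Then
$$Q_1-Q=Z_1+\frac{2\,g\cdot Sx}{\sqrt{2a_1}},\qquad
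Z_1=\frac{g\cdot Sg-\tr S}{2a_1},\qquad\EE Z_1^2\le\frac n{2a_1^2}.$$
The term containing $g\cdot Sx$ has variance $O(1/a)=o(1/V)$. If $b\le\sqrt{a\log n}$, then $b\ll a$, and we stop here with mean squared error at most $(1+o(1))/V$.

\medskip\noindent
$\bullet$ \textbf{Second and third messages.}
Otherwise $b\gg\log n$, and we put $b_1=b-C\sqrt{b\log n}$. With probability at least $1-n^{-4}$,
$$|Sy|\le|y|\le\varrho:=1+\frac{\sqrt n+3\sqrt{\log n}}{\sqrt{2a_1}}=(1+o(1))\sqrt{\frac n{2a}}.$$
On this event Bob can transmit $z=Sy+\varrho\,g'/\sqrt{2b_1}$. Alice replies with the number $Q_2=z\cdot x$, for which
$$Q_2-Q=Z_2+\frac{g\cdot Sx}{\sqrt{2a_1}},\qquad
Z_2=\frac{\varrho\,g'\cdot x}{\sqrt{2b_1}},\qquad\EE Z_2^2=(1+o(1))\frac n{4ab}.$$
The variables $Z_1$ and $Z_2$ are centered and independent. The estimate $(aQ_1+2bQ_2)/(a+2b)$ thus has mean squared error at most
$$\frac{1+o(1)}{(a+2b)^2}\Bigl(\frac n2+\frac{bn}a\Bigr)=\frac{1+o(1)}V.$$

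\medskip
In the actual protocol, the transmissions are made with Lemma \ref{channel}. Alice sends $Q_2$ truncated to $[-n,n]$ and rounded within $1/n$, and Bob projects his estimate onto $[-1,1]$. The budgets are respected if $C$ is large enough. The two versions can be coupled so that they agree up to this rounding, outside an event of probability $O(n^{-4})$. As $V\ll n$, the risk is still at most $(1+o(1))/V$.

This completes the proof of Theorem \ref{main}. The case $b=0$ completes that of Theorem \ref{total}. Taking the sign of the estimate and using Chebyshev's inequality completes that of Corollary \ref{gap}. \fin

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{channel}:}
We use rejection sampling from a shared list, as in \cite{HJMR}. Let $p(g)=e^{z\cdot g-|z|^2/2}$ be the density of $N(z,I)$ with respect to $\gamma$, and let $B=e^{c+4\sqrt{c\log n}}$. Under $N(z,I)$, the variable $\log p$ is Gaussian with mean at most $c$ and variance at most $2c$. Hence $p>B$ with probability at most $n^{-4}$.

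The parties share $\lceil8B\log n\rceil$ independent standard Gaussian vectors $g_i$. The sender accepts each $g_i$ with probability $\min(1,p(g_i)/B)$, and sends the first accepted index, or the index $1$ if there is none. An accepted vector has density proportional to $\min(p,B)$, so its law is within $n^{-4}$ of $N(z,I)$. Each trial succeeds with probability at least $1/(2B)$, so all of them fail with probability at most $n^{-4}$. The index costs $\log B+O(\log n)$ nats. \fin

\begin{thebibliography}{99}

\bibitem{Ad}
{\sc Adamczak, R.}
A note on the Hanson--Wright inequality for random vectors with dependencies.
{\em Electron. Commun. Probab. 20} (2015), no.~72.

\bibitem{El}
{\sc Eldan, R.}
Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation.
{\em Probab. Theory Related Fields 176} (2020), 737--755.

\bibitem{Fo}
{\sc F\"ollmer, H.}
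An entropy approach to the time reversal of diffusion processes.
In {\em Stochastic Differential Systems}, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, pp.~156--163.

\bibitem{GL}
{\sc Gill, R.~D., and Levit, B.~Y.}
Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound.
{\em Bernoulli 1} (1995), 59--79.

\bibitem{GSTW}
{\sc Girish, U., Sinha, M., Tal, A., and Wu, K.}
Fourier growth of communication protocols for XOR functions.
In {\em Proc. FOCS} (2023). arXiv:2307.13926.

\bibitem{GS}
{\sc Gosset, D., and Smolin, J.}
A compressed classical description of quantum states.
In {\em Proc. TQC} (2019). arXiv:1801.05721.

\bibitem{GrM}
{\sc Gromov, M., and Milman, V.~D.}
A topological application of the isoperimetric inequality.
{\em Amer. J. Math. 105} (1983), 843--854.

\bibitem{Gr}
{\sc Grupel, U.}
Sampling on the sphere by mutually orthogonal subspaces.
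In {\em Proc. SODA} (2017). arXiv:1607.03714.

\bibitem{GM}
{\sc Guionnet, A., and Ma\"{\i}da, M.}
A Fourier view on the $R$-transform and related asymptotics of spherical integrals.
{\em J. Funct. Anal. 222} (2005), 435--490.

\bibitem{HLPS}
{\sc Hadar, U., Liu, J., Polyanskiy, Y., and Shayevitz, O.}
Communication complexity of estimating correlations.
In {\em Proc. STOC} (2019). arXiv:1901.09100.

\bibitem{HJMR}
{\sc Harsha, P., Jain, R., McAllester, D., and Radhakrishnan, J.}
The communication complexity of correlation.
{\em IEEE Trans. Inform. Theory 56} (2010), 438--449.

\bibitem{KR}
{\sc Klartag, B., and Regev, O.}
Quantum one-way communication can be exponentially stronger than classical communication.
In {\em Proc. STOC} (2011). arXiv:1009.3640.

\bibitem{Kr}
{\sc Kremer, I.}
{\em Quantum communication}.
Master's thesis, Hebrew University of Jerusalem, 1995.

\bibitem{Ne}
{\sc Nelson, E.}
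The free Markoff field.
{\em J. Funct. Anal. 12} (1973), 211--227.

\bibitem{Raz}
{\sc Raz, R.}
Exponential separation of quantum and classical communication complexity.
In {\em Proc. STOC} (1999), pp.~358--367.

\bibitem{Wa}
{\sc Wang, C.}
Tight bounds on the randomized communication complexity of Vector-in-Subspace.
Preprint, arXiv:2610.30052 (2026).

\end{thebibliography}

\end{document}
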